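\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\medskip\noindent}
\newcommand{\carre}{\hfill$\rule{6pt}{6pt}$}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\rStr}{\overline{\mathrm{Str}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\overline{\mathcal R}}

\begin{document}

\title{Relative torsion of smooth fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\n {\bf Abstract:} The relative torsion of Burghelea, Friedlander and Kappeler is extended from a single manifold to an arbitrary smooth bundle of closed manifolds.
\begin{itemize}
\item We construct finite Morse models for every such bundle and every flat bundle of Hilbert modules of finite type over a finite von Neumann algebra. Birth-death points are allowed and no transversality is assumed.
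\item We compute, in all degrees, the relative torsion form normalized by the trivial line bundle. No determinant class, Novikov-Shubin, unitarity or acyclicity hypothesis is needed. Over a point this recovers the main theorem of [BFK].
\item For flat bundles of finite rank we obtain a higher Cheeger-M\"uller/Bismut-Zhang theorem, with the same normalization, for all smooth bundles.
\end{itemize}

\n {\bf Table of contents}
\begin{itemize}
\item[0.] Introduction
\item[1.] Operators and superconnections
\item[2.] The relative torsion form and its Witten deformation
\item[3.] Proof of Proposition 0.1
\item[4.] Anomalies
\item[5.] Proof of Theorem 0.1 and its consequences
\end{itemize}
Appendix A \ The local index formula

\setcounter{section}{-1}
\section{Introduction}

\subsection{Summary of the results}

Let $\pi:M\to B$ be a smooth fiber bundle whose base $B$ and fiber $Z$ are closed manifolds of dimensions $m$ and $n\ge1$. Fix a vertical Riemannian metric $g$ and a horizontal distribution. Let $\cA$ be a finite von Neumann algebra and $F\to M$ a flat bundle of $\cA$-Hilbert modules of finite type, with fiber $W$. Traces and dimensions are taken over $\cA$.

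Put $h(x)=xe^{x^2}$. A Hermitian structure $\mu$ on $F$ gives the one-form $\omega=\mu^{-1}\nabla\mu$ and the closed odd form
\[ h(F,\mu)=\tr\, h(\omega/2). \]
For a path $\mu_u$ from $\mu_0$ to $\mu_1=\mu$ put
\[ \tilde h(F,\mu_0,\mu)=\int_0^1\tr\big[\tfrac12\mu_u^{-1}\dot\mu_u\,h'(\omega_u/2)\big]\,du. \]
Let $e(TZ)$ be the Euler form and $\Psi$ the Mathai-Quillen form of the vertical tangent bundle.

In general $M$ has no fiberwise Morse function, but it always has a fiberwise generalized Morse function $f$. Let $\Sigma$ be the fiberwise critical set of $f$. Fix a Hermitian structure $\mu_0$ that is parallel along the fibers near $\Sigma$, and a system of balls $\cO$ around $\Sigma$. The role of the Thom-Smale complex and its integration map is played by a {\it $(\gamma,\delta)$-model}. These notions are defined in subsection 0.2.

\n {\bf Proposition 0.1} {\it Given $f$, $\mu_0$ and $\cO$, there is $\gamma>0$ such that $(\gamma,\delta)$-models exist for every $\delta>0$.}

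\medskip
To a model and a Hermitian structure $\mu$ we attach an even form $\cR$ on $B$, the {\it relative torsion form}. It is the torsion form of the mapping cone for $F$, minus $\dim W$ times that for the trivial line bundle. We write $\alpha\equiv\beta$ if $\alpha-\beta$ is exact as a current. For smooth forms this is ordinary exactness.

\n {\bf Theorem 0.1} {\it Given $f$, $g$, $\mu_0$, $\cO$ and $\gamma>0$, there is $\delta>0$ such that for every $(\gamma,\delta)$-model and every Hermitian structure $\mu$,}
\[ \cR\ \equiv\ \int_Z h(F,\mu_0)\wedge(\nabla f)^*\Psi\ -\ \int_Z\tilde h(F,\mu_0,\mu)\wedge e(TZ). \]
{\it In particular $\cR\equiv0$ if $\mu=\mu_0$ is parallel.}

\medskip
Near $\Sigma$ the form $h(F,\mu_0)$ is horizontal and $\Psi$ has degree $n-1$. A neighborhood of $\Sigma$ therefore contributes nothing to the first integral.

If $B$ is a point, Theorem 0.1 and the Cheeger-M\"uller theorem for trivial coefficients give Theorem 0.1 of [BFK] (subsection 5.2). If $\cA=\mathbb C$, the form $\cR$ splits into three parts (subsection 5.3). The first, $\overline T_{an}$, is the Bismut-Lott torsion form up to normalization. The second, $\overline T_{comb}$, is the torsion form of the finite dimensional part of the model. The third, $\overline T_{met}$, compares the two metrics on fiberwise cohomology. In each case the bar means that ${\rm rank}\,F$ times the corresponding form for the trivial line bundle has been subtracted.

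\n {\bf Corollary 0.2} {\it Let $F$ be any flat complex vector bundle. For a model as in Theorem 0.1 one has, in positive degrees,}
\[ \overline T_{an}-\overline T_{comb}-\overline T_{met}\ \equiv\ \int_Z h(F,\mu_0)\wedge(\nabla f)^*\Psi-\int_Z\tilde h(F,\mu_0,\mu)\wedge e(TZ). \]

For a single manifold the formula is due to Bismut and Zhang [BZ] in finite rank and to [BFK] for Hilbert modules. Later work in degree zero includes [BCFM], [Z] and, for manifolds with boundary, [W]. The closest results for families are the following.
\begin{itemize}
\item Bismut and Goette [BG] treat $F$ of finite rank and a fiberwise Morse function whose gradient is Morse-Smale in every fiber. Goette [G1] removes the transversality but keeps the Morse function.
\item Su [S] proves the version of [BG] for covering spaces, assuming in addition positive Novikov-Shubin invariants.
\item Puchol and Yan [PY] allow birth-death points. They assume that $F$ is unitarily flat of finite rank, and they keep a transversality condition. They too subtract the trivial bundle.
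\item Puchol, Zhang and Zhu [PZZ] compare the Bismut-Lott and Igusa-Klein classes for the trivial line bundle, under a hypothesis on the fiberwise cohomology.
\end{itemize}
Theorem 0.1 needs none of these hypotheses on $M\to B$ or on $F$.

Two things are not proved here. We do not compute the term for the trivial line bundle that has been subtracted; for Morse functions it is computed in [BG] and [G1]. Nor do we identify $\overline T_{comb}$ with Igusa's homotopy theoretic class [I2]. Goette [G2] studies that question for his own superconnections, on which our models are patterned.

\subsection{Definitions and outline of the paper}

\n {\it Generalized Morse functions:} Every fiberwise critical point of $f$ is required to be nondegenerate or to lie on a compact submanifold $L\subset M$ of the following kind. There is a local diffeomorphism $L\times(-\lambda_1,\lambda_1)\to B$. Over it, $M$ has fiberwise coordinates $(y,u,v)$ near $L$, with $y$ real and $u,v$ in Euclidean vector bundles, in which $L=\{\lambda=0,\,y=0,\,u=0,\,v=0\}$ and
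\[ f=f_0+y^3/3-\lambda y-|u|^2+|v|^2. \tag{0.1} \]
Here $\lambda\in(-\lambda_1,\lambda_1)$, and $f_0$ is constant on the fibers. Every smooth bundle of closed manifolds carries such a function, by [I1] for $m\le n$ and by [EM] in general. See [PY, 3.1] for the normal form.

\n {\it Systems of balls:} A system of balls $\cO$ consists of a finite cover of $B$ by open discs $B_\alpha$, trivializations of $M$ near the $\overline B_\alpha$, and for each $\alpha$ finitely many open balls $O_j\Subset O_j'\subset Z$. We require that the $O'_j$ have disjoint closures, that $\Sigma$ lies in $\bigcup O_j$ over $\overline B_\alpha$, and that $\mu_0$ is parallel along the fibers on $B_\alpha\times O'_j$.

Since $\Sigma$ is compact and finite in each fiber, structures $\mu_0$ can be patched together with a partition of unity on $B$, and each of them admits a system of balls. On $B_\alpha\times O_j'$ we always use a flat trivialization of $F$. In it, the form $\omega$ of $\mu_0$ is the pullback of an ${\rm End}\,W$-valued one-form $\omega_j$ on $B_\alpha$.

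\n {\it Rows and gain:} Let $E\to B$ be the bundle of fiberwise forms with values in $F$. Then $\Omega(M;F)=\Omega(B;E)$, and $d^M$ is a flat superconnection on $E$. Over an open subset of $B$ consider finitely many {\it generators} $s$, each with a degree, a section $x_s$ of $M$ and a smooth real function $w_s$. Put
\[ V=\bigoplus_s x_s^*F,\qquad \cC=E\oplus V, \]
and give $V$ its flat connection $\nabla$. A {\it row} is an $\Omega(B)$-linear and $\cA$-linear map $\Omega(B;\cC)\to\Omega(B;V)$ whose restriction to $E$ has a smooth fiberwise kernel.

Let $\ell$ be the operator on $\cC$ equal to $f$ on $E$ and to $w_s$ on $x_s^*F$. Let $\cC^{\ge r}$ consist of the $L^2$ forms supported in $\{f\ge r\}$ together with the summands with $w_s\ge r$. An operator has {\it gain} $\ge\gamma$ if it maps $\cC^{\ge r}$ into $\cC^{\ge r+\gamma}$ for all $r$. Gains add under composition.

\n {\it Models:} A $(\gamma,\delta)$-model provides, over each member of an open cover of $B$, a set of generators and a flat superconnection of total degree one
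\[ A=(d^M\oplus\nabla)+P+a \]
on $\cC$, where $P:E\to V$ and $a:V\to V$ are rows. It also provides such a superconnection $A^0$ for the trivial line bundle, with the same generators. Denote by $\partial$ and $\partial^0$ their parts of degree zero on $B$. The following must hold, with bounds uniform on $B$.
\begin{itemize}
\item[(M1)] $P,a,P^0,a^0$ have gain $\ge0$.
\item[(M2)] Over $B_\alpha$ each $x_s$ lies in some $O_j$. There are scalar rows $p_j$, involving only generators in $O_j$ and with kernels supported in $O_j$, such that $P+a-\sum p_j\otimes1$ and $P^0+a^0-\sum p_j$ have gain $\ge\gamma$.
\item[(M3)] $\partial$ and $\partial^0$ have $L^2$-bounded contractions of gain $\ge-\delta$.
\item[(M4)] On overlaps the data agree locally, up to signs of generators and up to adding {\it elementary pairs}. An elementary pair is a direct summand of both $A$ and $A^0$ consisting of two generators in the same $O_j$, joined by the differential $\pm1$.
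\end{itemize}
Thus $\cC$ is a mapping cone. A generator belonging to a critical point of index $k$ will have degree $k+1$.

\n {\it The form $\Psi$:} Let $U$ be the Mathai-Quillen Thom form of $TZ$ [MQ], with Gaussian factor $e^{-|x|^2}$. Its pullback by the zero section is $e(TZ)$. On $M\times[0,\infty)$ write $(\sigma\nabla f)^*U=U_\sigma+d\sigma\wedge u_\sigma$. Away from $\Sigma$,
\[ (\nabla f)^*\Psi=-\int_0^\infty u_\sigma\,d\sigma. \tag{0.2} \]
This is the normalization of [BFK, 4.1]. Fiber integration satisfies $\int_Z\pi^*\alpha\wedge\beta=\alpha\wedge\int_Z\beta$.

\medskip
The proof of Theorem 0.1 uses the Witten deformation with parameter $T$. After deformation, the heat operators of $F$ and of the trivial bundle concentrate near $\Sigma$, where the two bundles cannot be told apart. At long times their traces agree up to an error $e^{-cT}$, with $c$ independent of $\delta$. Condition (M3) gives the cone a spectral gap of order at least $e^{-2\delta T}$, and for small $\delta$ this is enough. No spectral analysis at the critical points is needed, so birth-death points cause no analytic difficulty.

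Several ideas are borrowed. The mapping cone comes from [CMM] and [BFK], and the transgression formalism from [BL]. Triangular superconnections, elementary pairs and rescaling by critical values come from [I2], [G1] and [G2]. The estimate in subsection 2.2 is of Agmon type, cf.\ [HS]. Appendix A follows the local index computations of [BZ], [BL] and [BG].

Section 1 collects the analytic tools. Section 2 defines $\cR$ and proves the main estimate. Section 3 constructs the models, section 4 computes the local terms, and section 5 completes the proofs.

\section{Operators and superconnections}

\subsection{Operators}

Let $A$ be a flat superconnection as above on $\cC$, $E$ or $V$, and let $A^*$ be its adjoint for a Hermitian structure $G$, in the sense of [BL]. Put
\[ X=\tfrac12(A^*-A),\qquad S=\tfrac12(A^*+A). \]
Then $[S,X]=0$ and $X^2=-S^2$; all commutators are graded. The operator $X$ contains no derivative along $B$. At $b\in B$ it acts on $\Lambda T_b^*B\otimes\cC_b$ as
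\[ X=D+X^+, \]
where $D=\frac12(\partial^*-\partial)$ is skew-adjoint and $X^+$ is bounded and raises the form degree. We may use any inner product on $\Lambda T^*_bB$ for which different degrees are orthogonal.

\n {\bf Lemma 1.1} {\it (i) For $|\arg t|\le\pi/4$ and $j\ge0$, with $C$ depending only on $m$,}
\[ \|X^je^{tX^2}\|\le C\,(1+|t|^{1/2}\|X^+\|)^m\,\big(C(j+1)/|t|\big)^{j/2}. \tag{1.1} \]
{\it (ii) If $t>0$ and $-D^2\ge\kappa^2$, the bound may be multiplied by $e^{-t\kappa^2/8}$.

\noindent (iii) Let $D_0=\frac12(d^*-d)\oplus0$ for fixed $g$ and $\mu$. If $X-D_0$ is bounded, the trace norm of $e^{tX^2}$ is bounded by a polynomial in $\|X-D_0\|$, $|t|$ and $|t|^{-1}$ whose degree depends only on $m$ and $n$.}

\n {\bf Proof} The series $(z-X)^{-1}=\sum_{k\le m}\big((z-D)^{-1}X^+\big)^k(z-D)^{-1}$ is finite. Insert it in
\[ X^je^{tX^2}=\frac1{2\pi i}\int z^je^{tz^2}(z-X)^{-1}dz, \tag{1.2} \]
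taken over the lines ${\rm Re}\,z=\pm|t|^{-1/2}$. There $|e^{tz^2}|\le Ce^{-|t||z|^2/2}$, which gives (i). For (ii) we may assume $t\kappa^2\ge4$. We then integrate over the boundary of $\{|{\rm Re}\,z|\le t^{-1/2},\ |{\rm Im}\,z|\ge\kappa/2\}$.

By the Weyl bound for elliptic operators over $\cA$ [BFKM, section 2], $(1-D_0)^{-1}$ lies in the Schatten class of order $n+1$. So does
\[ (1-X)^{-1}=(1-D_0)^{-1}\big(1+(X-D_0)(1-X)^{-1}\big). \]
Now (iii) follows from H\"older's inequality and (i), applied to $(1-X)^{n+1}e^{tX^2}$. \carre

\medskip
By (1.2) and the resolvent identity, $h'(X)$ is Lipschitz under bounded perturbations of $X$ of the same form. The Lipschitz constant is polynomial in $\|X^+\|$.

\subsection{Transgression forms}

Each expression below is formed once for $F$ and once for the trivial line bundle. The {\it reduced supertrace} $\rStr$ is the supertrace of the first minus $\dim W$ times the supertrace of the second. For a path of Hermitian structures $G_u$ put
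\[ \tau=\int\rStr\big[\tfrac12G_u^{-1}\dot G_u\,h'(X_u)\big]\,du. \]
A superscript $E$ or $V$ indicates the bundle when it is not $\cC$. We always conjugate $X_u$ so that it acts on a fixed Hilbert space. Let $N$ be the degree operator. We use three facts from [BL].
\begin{itemize}
\item[(T1)] The form $\Str\,h(X)$ is closed, since its differential is $\Str[S,h(X)]=0$. Over $B\times\{u\in\mathbb R\}$ its $du$-component is the integrand of $\tau$. Hence, for a two-parameter family of structures, $\tau$ taken around the boundary of a rectangle is exact.
\item[(T2)] $\Str\,h'(X)$ does not change when $X$ is deformed through odd operators, because $h'$ is even and the variation is the supertrace of a commutator. On $V$ it equals $\Str\,1$. Hence $\rStr\,h'(X^V)=0$.
\item[(T3)] Replacing $G$ by $t^NG$ multiplies the part of $X$ of form degree $k$ by $t^{(1-k)/2}$. For $Y$ of form degree zero commuting with $N$, the degree $2k$ part of $\Str[Yh'(X)]$ is thus replaced by $t^{-k}$ times that of $\Str[Yh'(\sqrt t\,X)]$.
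\end{itemize}

\n {\bf Lemma 1.2} {\it Suppose $X=X^0\otimes1+\frac12\omega_j$, where $X^0$ is an odd scalar operator. Then for every scalar operator $Y$,}
\[ \Str[(Y\otimes1)e^{tX^2}]=\dim W\cdot\Str[Ye^{t(X^0)^2}]. \]

\n {\bf Proof} The two summands anticommute, so $X^2=(X^0)^2+\omega_j^2/4$. Moreover $\tr\,\omega_j^{2k}=0$ for $k>0$. \carre

\medskip
Since $h'(\sqrt t\,X)=(1+2t\partial_t)e^{tX^2}$, the same holds for $h'$. On $V$ we only use the structure $G^V$ induced by $\mu_0$, and its multiples by scalar functions attached to the generators. The trivial bundle always receives the same scalar factors as $F$. By Lemma 1.2, elementary pairs then contribute nothing to any reduced supertrace, so all our forms are globally defined on $B$.

Let $G^E(g,\mu)$ be the $L^2$ structure on $E$. Note that $G^E(g/t,\mu)=t^{N-n/2}G^E(g,\mu)$. In the next statement $B$ may have a boundary.

\n {\bf Proposition 1.3} {\it Let $\varphi\in C^\infty(M)$, $0<t\le1$ and $\rho\ge0$. Let $X_{t,\rho}$ be the operator on $E$ for $G^E(g/t,e^{-2\rho\varphi/\sqrt t}\mu)$. There is $l$ such that, uniformly in $t$, $\rho$ and $b$,}
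\[ \Str\big[X_{t,0}\,e^{X_{t,\rho}^2}\big]=\int_Zh(F,\mu)\wedge(\rho\nabla\varphi/2)^*U+O\big(\sqrt t\,(1+\rho)^l\big). \]

\n {\bf Proof} See Appendix A.

\section{The relative torsion form and its Witten deformation}

\subsection{The relative torsion form}

Fix a model, and write $G^E=G^E(g,\mu)$ and $G=G^E\oplus G^V$.

\n {\bf Definition 2.1} {\it $\cR=\tau_1+\tau_2+\tau_3(G)+\tau_4(G)$, where the four terms are the transgression forms of the following paths:}
\[
\begin{array}{llll}
\tau_1: & G^E(g/t,\mu) & \mbox{on } E, & t \mbox{ from } 0 \mbox{ to } 1;\\
\tau_2: & e^{-2Tw}G^V & \mbox{on } V, & T \mbox{ from } \infty \mbox{ to } 0;\\
\tau_3(G): & G^E\oplus\varepsilon^2G^V & \mbox{on } \cC, & \varepsilon \mbox{ from } 0 \mbox{ to } 1;\\
\tau_4(G): & t^NG & \mbox{on } \cC, & t \mbox{ from } 1 \mbox{ to } \infty.
\end{array}
\]

We check that the four integrals converge uniformly on $B$.

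For $\tau_1$, apply Proposition 1.3 with $\rho=0$ over $B\times[1,2]$, using the vertical metric $g/s$, $s\in[1,2]$. The main term has no $ds$-component. Hence
\[ \Str[(N-n/2)\,h'(X_{t,0})]=O(\sqrt t). \tag{2.1} \]

For $\tau_2$, note that conjugation by $e^{-T\ell}$ turns a row of gain $\ge\gamma$ into one of norm $O(e^{-\gamma T})$. By (M1) and (M2), up to such an error $X^V$ is a direct sum over $j$ of operators as in Lemma 1.2. The integrand is therefore $O(T^le^{-\gamma T})$ for some $l$.

Along the third path $P$ is replaced by $\varepsilon P$. The integrand is $\rStr[\Pi_Vh'(X)]\,d\varepsilon/\varepsilon$, where $\Pi_V$ and $\Pi_E$ denote the two projections. This supertrace is Lipschitz in $\varepsilon$ and vanishes at $\varepsilon=0$ by (T2).

For $\tau_4$, let $H$ be a bounded contraction. The identity $\|u\|^2=\langle Hu,\partial^*u\rangle+\langle\partial u,H^*u\rangle$ gives
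\[ -D^2\ge\tfrac18\|H\|^{-2}, \tag{2.2} \]
and Lemma 1.1 gives exponential decay. The spectrum of $E$ or of $V$ near zero plays no role.

\n {\bf Lemma 2.2} {\it Suppose $G_1=G_1^E\oplus G_1^V$ is joined to $G$ by paths on $E$ and on $V$, with transgression forms $\tau^E$ and $\tau^V$. Then}
\[ \tau_3(G)+\tau_4(G)\equiv\tau^E+\tau^V+\tau_3(G_1)+\tau_4(G_1). \]

\n {\bf Proof} Let $u$ be the path parameter. Apply (T1) to the rectangles in $(u,\varepsilon)$ and in $(u,t)$. The side $\varepsilon=\varepsilon_0$ tends to $\tau^E+\tau^V$ as $\varepsilon_0\to0$. The side $t=t_0$ tends to $0$ as $t_0\to\infty$, by (2.2) and Lemma 1.1. A uniform limit of exact forms is an exact current. \carre

\subsection{Witten deformation}

Put
\[ G_T^E=G^E(g,e^{-2Tf}\mu_0),\qquad G_T^V=e^{-2Tw}G^V,\qquad G_T=G^E_T\oplus G^V_T. \]
Let $X(T,\varepsilon)$ be the operator for $G_T^E\oplus\varepsilon^2G^V_T$. It is obtained by replacing $A$ by $e^{-T\ell}Ae^{T\ell}$ and $P$ by $\varepsilon P$, which also makes sense for $\varepsilon=0$.

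\n {\bf Proposition 2.3} {\it There are $c>0$, depending only on $f,g,\cO,\gamma$, and $l$, depending only on $m,n$, with the following property. Fix a $(\gamma,\delta)$-model, and let $Y$ be one of $N$, $\Pi_V$, $\Pi_E$, $N\Pi_E$, $f\Pi_E$. For large $T$, $t\ge T^{-2}$, $0\le\varepsilon\le1$ and $X=X(T,\varepsilon)$,}
\[ \big|\rStr[Ye^{tX^2}]\big|+\big|\rStr[Yh'(\sqrt t\,X)]\big|\le C\,T^l(1+t)^l\,e^{-c\min(T,\,tT^2)}. \]

\n {\bf Proof} Call a quantity {\it negligible} if it has a bound of this form, with $|t|$ in place of $t$. By Cauchy's formula it suffices to treat the first term, for complex $t$ with $|\arg t|\le\pi/4$ and $|t|\ge T^{-2}/2$.

Fix $b\in B_\alpha$. Weight the $k$-forms in $\Lambda T_b^*B$ by $T^{-k}$. This changes norms by a factor at most $T^m$. By (M1) it makes $\|X^+\|$ bounded independently of $T$.

Let $O=\bigcup O_j$. Choose $c_0,d_0>0$ such that $|\nabla f|\ge c_0$ outside $O$ and the $3d_0$-neighborhood of $O_j$ lies in $O_j'$. Let $I$ be the characteristic function of $\{{\rm dist}(\cdot,O)\ge d_0\}$. Functions that vanish on $O$ act as zero on $V$.

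\n {\it Step 1: For $j=0,1$ and $|t|\ge T^{-2}/8$, the operators $IX^je^{tX^2}$ and $X^je^{tX^2}I$ have negligible norm.}

The Witten Laplacian is $\Delta+T^2|\nabla f|^2+O(T)$. For large $T$, therefore, $\|X^Eu\|\ge\frac14c_0T\|u\|$ whenever $u$ vanishes on $O$. Let $0\le\phi\le1$ be a Lipschitz function vanishing on $O$. By (M2), $\phi X=\phi X^E+O(e^{-\gamma T})$. Hence
\[ \|\phi u\|\le\frac4{c_0T}\Big(\|\phi Xu\|+\big\||\nabla\phi|\,u\big\|+Ce^{-\gamma T}\|u\|\Big). \tag{2.3} \]

Let $k\ge1$ be an integer. By (1.1), $\|X^je^{tX^2}\|\le Q\beta^j$ for $j\le k+1$, where
\[ Q=C(1+|t|)^{m/2},\qquad \beta=(C_1k/|t|)^{1/2}, \]
and $C_1$ depends only on $m$. For $0\le i\le k$ let $I_i$ be the characteristic function of the set of points outside $O$ at distance $\ge id_0/k$ from $O$. Put
\[ a_i=\max_{j\le k+1-i}\beta^{-j}\|I_iX^je^{tX^2}\|. \]
Apply (2.3) with $I_{i+1}\le\phi\le I_i$ and $|\nabla\phi|\le k/d_0$. This gives
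\[ a_{i+1}\le\frac4{c_0T}\Big((\beta+k/d_0)\,a_i+CQe^{-\gamma T}\Big). \]
Take $k=\lfloor c_1\min(T,|t|T^2)\rfloor$. If $c_1$ is small in terms of $c_0$, $d_0$ and $C_1$, the coefficient of $a_i$ is at most $1/2$. Then $a_k\le Q(2^{-k}+Ce^{-\gamma T})$, which is the claim for $IX^je^{tX^2}$. If $k=0$ the claim follows directly from (1.1). The same argument, applied to the Hilbert space adjoint of $X$, handles $I$ on the right.

\n {\it Step 2: Comparison near $O_j$.}

Let $X^0$ be the operator for the trivial line bundle, acting on $\cC^0$. Put $X_j=X^0\otimes1+\frac12\omega_j$ on $\cC^0\otimes W$, where $W$ carries the inner product that $\mu_0$ has on $O_j'$ over $b$. Step 1 applies to $X_j$ and $X^0$ as well.

Let $\chi_j$ be a smooth cutoff supported in $O_j'$ and equal to $1$ on the $2d_0$-neighborhood of $O_j$. Define $J_j:\cC^0\otimes W\to\cC$ to be $\chi_j$ on forms, the identity on generators in $O_j$, and zero on the other generators. By (M2),
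\[ K_j:=XJ_j-J_jX_j=I\,[X^E,\chi_j]\,I+O(e^{-\gamma T}), \]
and $[X^E,\chi_j]$ is bounded independently of $T$. Duhamel's formula reads
\[ e^{tX^2}J_j-J_je^{tX_j^2}=\int_0^te^{(t-s)X^2}(XK_j+K_jX_j)\,e^{sX_j^2}\,ds. \]
One of $|s|$ and $|t-s|$ is at least $|t|/2$. Apply Step 1 to the corresponding factor and (1.1) to the other; the resulting singularity in $s$ is integrable. So the left side has negligible operator norm.

Call the left side $\Theta(t)$. Then $\Theta(t)=e^{tX^2/2}\Theta(t/2)+\Theta(t/2)e^{tX_j^2/2}$. By Lemma 1.1(iii), its trace norm is negligible too.

\n {\it Step 3: Conclusion.}

The operator $1-\sum J_jJ_j^*$ is multiplication by a function supported where $I=1$. By Step 1 and Lemma 1.1(iii), its product with $e^{tX^2}$ has negligible trace norm. Up to negligible terms, therefore,
\[ \Str[Ye^{tX^2}]=\sum_j\Str[J_j^*Ye^{tX^2}J_j]=\sum_j\Str[J_j^*YJ_j\,e^{tX_j^2}]. \]
By Lemma 1.2, the last sum is $\dim W$ times the same sum for the trivial line bundle. \carre

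\section{Proof of Proposition 0.1}

We first write down a model that is flat up to terms of positive gain, and then correct it. The construction is carried out in the same way for $F$ and for the trivial line bundle.

\subsection{A contraction of the Thom-Smale cone}

We use de Rham's regularization. Choose vertical vector fields $\xi_i$ spanning $TZ$. Let $\Phi_v$ be the time one flow of $\xi_v=\sum v_i\xi_i$, lifted to $F$ by parallel transport. For a bump function $\varrho$ of integral one supported near $v=0$, put
\[ R=\int\Phi_v^*\,\varrho(v)\,dv,\qquad K=-\int\!\!\int_0^1\Phi_{\sigma v}^*\,i(\xi_v)\,d\sigma\,\varrho(v)\,dv. \]
These operators are $\Omega(B)$-linear, and $1-R=[d^M,K]$. The operator $R$ has a smooth fiberwise kernel, and $K$ is bounded on every Sobolev space. Both move supports by as little as we wish.

\n {\bf Lemma 3.1} {\it Let $B$ be a point and $f$ a Morse function with at most $N_0$ critical points. Choose a Morse-Smale gradient-like field that is standard in Morse charts at the critical points. Let $V$ be the shifted Thom-Smale complex and $P={\rm Int}\circ R$. Suppose that the flows defining $R$ change $f$ by at most $\eta$, and put $w_s=f(x_s)+\eta$.

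Then $\partial$ has a bounded contraction $H$ of gain $\ge-C\eta$, where $C$ depends only on $N_0$. It can be chosen so that $\xi\mapsto\xi H$ maps rows continuously to rows.}

\n {\bf Proof} Call $r$ {\it good} if its distance from every critical value exceeds $3\eta$. For good $r$ the subcomplex $\cC^{\ge r}$ is acyclic. Indeed, an isotopy across the levels near $r$, together with $R$ and $K$, shows that its de Rham part is homotopy equivalent to the complex of smooth forms supported in $\{f>r\}$. That complex computes $H^*(Z,\{f\le r\};F)$. Integration maps this group isomorphically onto the cohomology of the critical points above $r$. This is the usual induction over critical values (see Laudenbach's appendix to [BZ]), and the Poincar\'e lemma on which it rests holds for Hilbert space valued forms.

Thus $\partial$ has closed range on $\cC^{\ge r}$. Inverting it on the orthogonal complement of its kernel gives a bounded $\cA$-linear contraction of $\cC^{\ge r}$.

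Choose good levels $r_0<\dots<r_k$, with gaps at most $(6N_0+2)\eta$, such that $r_0<\ell<r_k$. Let $H_i$ be the contraction of $\cC^{\ge r_i}$. Put $\theta_0=1$ and $\theta_k=0$. For $0<i<k$ let $\theta_i$ be a smooth function of $\ell$, equal to $0$ below $r_i$ and to $1$ above $r_{i+1}$. Then
\[ \pi_i:=[\partial,H_i\theta_i]=\theta_i-H_i[\partial,\theta_i] \]
is a bounded chain map. Its range lies in $\cC^{\ge r_i}$, and it is the identity on $\cC^{\ge r_{i+1}}$. Moreover $\pi_0=1$ and $\pi_k=0$. Hence
\[ H'=\sum_{i<k}H_i(\pi_i-\pi_{i+1}) \]
is a contraction. Its $i$-th term vanishes on $\cC^{\ge r_{i+2}}$ and has range in $\cC^{\ge r_i}$, so $H'$ has gain $\ge-C\eta$.

Finally let $\tilde K=K\oplus0$ and $\tilde R=1-[\partial,\tilde K]$. The chain map $\tilde R$ has a smooth kernel. The contraction $H=\tilde K+H'\tilde R$ has all the stated properties. \carre

\subsection{An approximate model}

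We choose a small $\gamma_1>0$ depending on $f$ and $\cO$. Then we choose an arbitrarily small $\eta$, and finally $\lambda_0>0$ and $R$ depending on $\eta$.

\n {\it Generators.} Let $\lambda'(\lambda)$ be smooth, equal to $\lambda$ for $\lambda\ge\lambda_0$, and with values in $(0,\lambda_0]$ for $-3\lambda_0\le\lambda\le\lambda_0$. In the charts (0.1), for $\lambda>-3\lambda_0$, put $f'=f-(\lambda'-\lambda)y$. Elsewhere put $f'=f$. The generators are the critical points of $f'$. In a chart they form a {\it pair} $s,s'$, located at $y=\sqrt{\lambda'}$ and $y=-\sqrt{\lambda'}$, with descending manifolds
\[ D_s=\{y=\sqrt{\lambda'},\,v=0\},\qquad D_{s'}=\{y\le\sqrt{\lambda'},\,v=0\}. \]
For the remaining critical points choose a smooth family of fiberwise Morse charts, extending those obtained from (0.1) by reparametrizing $y$. Let $D_s$ be the negative coordinate disc. Orient the $D_s$ locally over $B$.

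\n {\it Rows.} Let $\chi$ be smooth, equal to $1$ on $[-\gamma_1,\infty)$ and to $0$ on $(-\infty,-2\gamma_1]$. Define $p:E\to V$ by integration along the fibers, and $a_0:V\to V$ by
\[ p_s(\alpha)=\int_{D_s}\chi\big(f'-f'(x_s)\big)\,\alpha,\qquad (a_0)_{s's}=\pm\chi\big(f'(x_s)-f'(x_{s'})\big). \]
Here $a_0$ has entries only within pairs, and fibers of $F$ are identified by parallel transport in the charts. The support of $p_s$ shrinks uniformly to $x_s$ as $\gamma_1\to0$. We fix $\gamma_1$ so small that, for all small $\lambda_0$, this support lies well inside its chart and inside the ball $O_j$ containing $x_s$.

Let $A'=d^M\oplus(\nabla+a_0)$. Choose the signs as in the Thom-Smale cone. By Stokes' theorem, $[A',p]$ consists of terms containing $d\chi$ and of an integral over $D_s$, in the row $s'$, with cutoff
\[ \chi\big(f'-f'(x_{s'})\big)-\chi\big(f'(x_s)-f'(x_{s'})\big)\,\chi\big(f'-f'(x_s)\big). \]
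This cutoff vanishes where $f'\ge f'(x_{s'})-\gamma_1$. Also $da_0=0$ unless $f'(x_{s'})-f'(x_s)\ge\gamma_1$. So the curvature of $A'+p$ has gain $\ge\gamma_1$, measured with $f'$.

\n {\it Removing a pair.} For $\lambda\le\lambda_0$ we have $(a_0)_{s's}=\pm1$. Let $a_0^{-1}$ be the resulting contraction of the pair, and put $q=a_0^{-1}p$. In the two rows of the pair,
\[ [A',q]=p-a_0^{-1}[A',p]. \tag{3.1} \]
Let $\kappa(\lambda)$ equal $1$ for $\lambda\ge0$ and $0$ for $\lambda\le-\lambda_0$. Replace these two rows of $p$ by $\kappa p+d\kappa\wedge q$, and call the result $\hat p$. By (3.1),
\[ [A',\hat p]=\kappa[A',p]+d\kappa\wedge a_0^{-1}[A',p]. \]
For $\lambda<-\lambda_0$ the pair is now elementary, so it may be dropped at $\lambda=-3\lambda_0$.

\medskip
Choose $\lambda_0$ and $R$ so that three quantities are less than $\eta/3$: the difference $|f'-f|$, the differences $f'(x_{s'})-f'(x_s)$ for $\lambda\le\lambda_0$, and the change of $f$ under the flows defining $R$. Choose them also so that the kernel of each row of $\hat pR$ stays in its ball $O_j$. Put
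\[ w_s=f'(x_s)+\eta,\qquad A_0=A'+\hat pR. \]
Then $A_0$ satisfies (M1) and (M4), it satisfies (M2) with no remainder, and $A_0^2$ is a row of gain $\ge\gamma_1$. The number of generators in a fiber is bounded independently of $\eta$. Let $\partial_0$ be the part of $A_0$ of form degree zero.

\n {\bf Lemma 3.2} {\it There is a smooth family $H$ of bounded operators of degree $-1$ on the fibers of $\cC$, with the following properties. Here $\delta_1=C\eta$ with $C$ independent of $\eta$.

(i) $H$ has gain $\ge-\delta_1$, and $1-[\partial_0,H]$ is bounded and has gain $\ge\gamma_1-\delta_1$.

(ii) If $\xi$ is a row, so is $\xi H$.

(iii) Pairs with $\lambda<-2\lambda_0$ are direct summands for $H$.}

\n {\bf Proof} By a partition of unity it suffices to work near a point $b_0$. Pairs with $\lambda(b_0)<-3\lambda_0/2$ are elementary near $b_0$. Contract them by $a_0^{-1}$ and set them aside. The remaining pairs have $\lambda>-2\lambda_0$ near $b_0$.

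In the charts of the remaining pairs, cut off $f'-f$ near the boundary of the chart. For small $\lambda_0$ this gives a Morse function on the fiber over $b_0$ whose critical points are exactly the remaining generators. Choose a gradient-like field that is standard at the critical points and of product form in the charts. Its descending manifolds agree with the $D_s$ down to depth $2\gamma_1$. The trajectory joining a pair inside its chart is transversal. Every other connecting trajectory leaves a neighborhood of the supports of the $p_s$. A generic perturbation outside that neighborhood therefore makes the field Morse-Smale.

Let $\partial_{TS}$ and $H_{TS}$ be given by Lemma 3.1. Below, $\approx$ means equality up to bounded operators of gain $\ge\gamma_1-C\eta$. At $b_0$ we have ${\rm Int}\circ R\approx pR$, and the Thom-Smale differential is $\approx a_0$. By (3.1), $\hat pR$ is chain homotopic to $pR$ up to $\approx$.

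Trivialize $M$ and $F$ over a disc around $b_0$, so small that $f$ and the $w_s$ vary by less than $\eta$. The one-form part of the relation $A_0^2\approx0$ says that the derivative of $\partial_0$ along $B$ is, up to $\approx$, the commutator of $\partial_0$ with a row $E\to V$. Integrating along rays we obtain
\[ \partial_0(b)\approx U_b\,\partial_{TS}\,U_b^{-1}. \]
Here $U_b-1$ is a row $E\to V$ of gain $\ge-C\eta$, smooth in $b$. Take $H=U_bH_{TS}U_b^{-1}$. \carre

\subsection{Correction to a flat superconnection}

Take $\eta$ so small that $\gamma_1\ge(4m+8)\delta_1$. Define recursively
\[ \Omega_i=A_i^2,\qquad A_{i+1}=A_i-\Omega_iH. \]
Each correction is a row of total degree one, so the block $d^M$ is never changed. By Lemma 3.2(iii), pairs with $\lambda<-2\lambda_0$ remain elementary. The Bianchi identity $[A_i,\Omega_i]=0$ gives
\[ \Omega_{i+1}=\Omega_i\big(1-[A_i,H]+H\Omega_iH\big). \tag{3.2} \]

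Say that an operator has {\it weight} $\ge\nu$ if its part of form degree $k$ has gain $\ge\nu-2k\delta_1$ for every $k$. Weights add under composition. Differentiating a row along $B$ does not enlarge the support of its kernel. Hence the parts of $[A_0,H]$ of positive form degree, acting on rows, have gain $\ge-\delta_1$. With Lemma 3.2(i), this shows that $1-[A_0,H]$ has weight $\ge\delta_1$.

We claim that $\Omega_i$ has weight $\ge\gamma_1+i\delta_1$ and that $A_i-A_0$ has weight $\ge\gamma_1-\delta_1$. This holds for $i=0$. If it holds for $i$, then $[A_i-A_0,H]$ and $H\Omega_iH$ have weight $\ge\gamma_1-2\delta_1\ge\delta_1$. So (3.2) gives the claim for $i+1$.

Since $\ell$ is bounded, $\Omega_i=0$ for large $i$. Put $A=A_i$ for such an $i$. The row $A-A_0$ has gain $\ge\gamma_1-(2m+1)\delta_1\ge\gamma_1/2$. Thus (M1), (M2) and (M4) hold with $\gamma=\gamma_1/2$.

The bounded operator $Q=1-[\partial,H]$ commutes with $\partial$ and has gain $\ge\delta_1>0$. It is therefore nilpotent, and $H(1-Q)^{-1}$ is a bounded contraction of gain $\ge-\delta_1$. This is (M3). As $\delta_1=C\eta$ is arbitrarily small and $\gamma$ does not depend on $\eta$, Proposition 0.1 is proved. \carre

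\section{Anomalies}

\subsection{The Hermitian anomaly}

{\bf Proposition 4.1} {\it $\cR(\mu)\equiv\cR(\mu_0)-\int_Z\tilde h(F,\mu_0,\mu)\wedge e(TZ)$.}

\n {\bf Proof} Let $\tau^E(t)$ be the transgression form of the path $u\mapsto G^E(g/t,\mu_u)$. Lemma 2.2, with the constant path on $V$, gives
\[ \cR(\mu_0)-\cR(\mu)\equiv\tau_1(\mu_0)+\tau^E(1)-\tau_1(\mu). \]
By (T1) the right side is $\equiv\lim_{t\to0}\tau^E(t)$. Proposition 1.3 over $B\times[0,1]$, with $\rho=0$, shows that this limit is $\int_Z\tilde h(F,\mu_0,\mu)\wedge e(TZ)$. \carre

\subsection{The anomaly of the Witten deformation}

Let $\mu=\mu_0$. Denote by $\tau_T^E$ the transgression form of the path $G^E_{\sigma T}$, $0\le\sigma\le1$.

\n {\bf Proposition 4.2} {\it As $T\to\infty$,}
\[ \tau_1+\tau^E_T\equiv\int_Zh(F,\mu_0)\wedge(\nabla f)^*\Psi+o(1). \]

\n {\bf Proof} Put $\rho=T^\beta$ and $t_1=\rho^2/T^2$. Choose $0<\beta<1/2$ so small that $\sqrt{t_1}\,\rho^l\to0$, with $l$ as in Proposition 1.3. Consider the structures $G^E(g/t,e^{-2\sigma Tf}\mu_0)$. By (T1) we may replace the path defining $\tau_1+\tau_T^E$ by three segments:
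\begin{itemize}
\item[(a)] $\sigma=0$, with $t$ from $0$ to $t_1$;
\item[(b)] $t=t_1$, with $\sigma$ from $0$ to $1$;
\item[(c)] $\sigma=1$, with $t$ from $t_1$ to $1$.
\end{itemize}
Segment (a) contributes $O(\sqrt{t_1})$ by (2.1). Segment (c) contributes $o(1)$ by (T3) and Proposition 2.3 with $\varepsilon=0$, because $tT^2\ge T^{2\beta}$ there.

For (b), work over $B\times[0,1]$ with $\psi=\sigma Tf$. Let $X,S$ belong to $G^E(g/t_1,\mu_0)$, and let $X_\psi,S_\psi$ belong to $G^E(g/t_1,e^{-2\psi}\mu_0)$. Then $X_\psi=X-[S_\psi,\psi]$, and $S_\psi$ commutes with $X_\psi^2$. Therefore
\[ \Str\,h(X_\psi)=\Str[Xe^{X_\psi^2}]-d\,\Str[\psi\,e^{X_\psi^2}]. \tag{4.1} \]
Pass to reduced supertraces and integrate the $d\sigma$-components. Modulo exact forms, the last term contributes its value at $\sigma=1$, namely $-T\,\rStr[fe^{X_\psi^2}]$. This is $o(1)$ by Proposition 2.3.

To the first term apply Proposition 1.3 with $\varphi=\sigma f$. The trivial line bundle has $h=0$. Since $h(F,\mu_0)$ is odd, the contribution is
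\[ -\int_Zh(F,\mu_0)\wedge\int_0^{\rho/2}u_\sigma\,d\sigma+o(1). \]
A fixed neighborhood of $\Sigma$ contributes nothing to this fiber integral. Outside it the inner integral converges uniformly as $\rho\to\infty$. Now use (0.2). \carre

\section{Proof of Theorem 0.1 and its consequences}

\subsection{Proof of Theorem 0.1}

By Proposition 4.1 we may assume $\mu=\mu_0$. Let $c$ and $l\ge1$ be as in Proposition 2.3, and take $\delta=c/(6l)$. Lemma 2.2 gives, for every $T$,
\[ \cR\equiv(\tau_1+\tau_T^E)+(\tau_2+\tau^V_T)+\tau_3(G_T)+\tau_4(G_T), \]
where $\tau_T^V$ belongs to the path $G^V_{\sigma T}$. By Proposition 4.2 it suffices to show that the last three terms tend to zero uniformly on $B$.

The term $\tau_2+\tau_T^V$ is the tail beyond $T$ of the convergent integral $\tau_2$.

The supertrace in $\tau_3(G_T)$ is $O(T^le^{-cT})$ by Proposition 2.3. As in subsection 2.1, it is also bounded by $\varepsilon$ times a power of $T$. The geometric mean of these two bounds is integrable against $d\varepsilon/\varepsilon$, and its integral tends to zero.

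Split $\tau_4(G_T)$ at $t=e^{5\delta T}$. By (T3) and Proposition 2.3, the part below this point is
\[ O\big(T^{l+1}e^{5\delta lT}e^{-cT}\big)=o(1). \]
For the other part let $H$ be the contraction in (M3). Decompose $\cC$ into the finitely many pieces on which $\ell$ lies in consecutive intervals of length $\delta$. Since $H$ has gain $\ge-\delta$, this gives $\|e^{-T\ell}He^{T\ell}\|\le Ce^{2\delta T}$. By (2.2) and Lemma 1.1, the integrand is bounded by a polynomial in $T$ and $t$ times $\exp(-te^{-4\delta T}/C)$. Its integral over $t\ge e^{5\delta T}$ tends to zero. \carre

\subsection{The case of a single manifold}

Let $B$ be a point, and take a generalized triangulation in the sense of [BFK]. The Thom-Smale cone of Lemma 3.1 is a $(\gamma,C\eta)$-model with $\gamma$ independent of $\eta$. In (M2) one takes for $p_j$ the integral over a small descending disc, with a cutoff, composed with $R$. Let $\mu=\mu_0$, and let $\mathcal R(F)$ be the relative torsion of [BFK].

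\n {\bf Proposition 5.1} {\it $\cR=\log\mathcal R(F)-\dim W\cdot\log\mathcal R(\mathbb C)$.}

\n {\bf Proof} By (T2) and the acyclicity of the cone, $\rStr\,h'(X^E)=0$. Constant rescalings of $G^E$ thus have zero transgression. Apply Lemma 2.2 with $G_1=t_0^NG$, and let $t_0\to0$. The terms on $E$ tend to zero by (2.1). The terms on $V$ tend to zero by (T1) in the variables $(t,T)$, since the Thom-Smale differential has positive gain. Also $\tau_3(t_0^NG)\to0$, since $P$ is multiplied by $\varepsilon\sqrt{t_0}$.

Let $\Delta$ be the Laplacian of the cone, and put $k(t)=\frac12\rStr[Ne^{-t\Delta/4}]$. We have shown that
\[ \cR=\int_0^\infty(1+2t\partial_t)k(t)\,\frac{dt}t. \]
Here $(1+2t\partial_t)k=O(\sqrt t)$ as $t\to0$, by (2.1) and because $P$ and $a$ are of trace class. The Mellin transform of this function is $(1-2z)\,4^z\,\Gamma(z)\cdot\frac12\rStr[N\Delta^{-z}]$, and it is holomorphic at $z=0$. Hence
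\[ \cR=\frac12\,\frac d{dz}\Big|_{z=0}\rStr[N\Delta^{-z}]. \]
This is the reduced logarithmic torsion of the cone of ${\rm Int}\circ R$.

In [BFK] the operator $R$ is replaced by $Q=(1+\Delta_Z)^{-s/2}$, with $s$ large and $\Delta_Z$ the Laplacian on $Z$. Now $R-Q=R(1-Q)-(1-R)Q$. So ${\rm Int}\circ R$ and ${\rm Int}\circ Q$ are chain homotopic through the bounded operator of finite rank
\[ K'={\rm Int}\circ\big(R\,d^*\Delta_Z^{-1}(1-Q)-KQ\big). \]
The two cones are therefore joined by the conjugations $1\pm uK'$, $0\le u\le1$. By the variation formula [BFK, (4.7)], the derivative of the logarithmic torsion is a multiple of ${\rm Re}\,\Str\,K'$. This vanishes because $K'$ is off-diagonal. \carre

\medskip
The Cheeger-M\"uller theorem [Ch], [M] says that $\log\mathcal R(\mathbb C)=0$. The one-form part of $h(F,\mu_0)$ is $-\theta(\rho,\mu_0)$ in the notation of [BFK], and the function part of $\tilde h(F,\mu_0,\mu)$ is $-V(\rho,\mu,\mu_0)$. Also $(\nabla f)^*\Psi=(-1)^n(-\nabla f)^*\Psi$. For $g$ equal to the metric of the triangulation, Theorem 0.1 thus gives the first two terms of the formula of [BFK]. Their third term comes from replacing $\mu_0$ by $\mu$ on $V$, and their metric anomaly [BFK, Proposition 4.1] covers any other $g$.

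\subsection{Proof of Corollary 0.2}

Let $\cA=\mathbb C$. The fiberwise cohomologies $H^E$ and $H^V$ are flat bundles with Hodge metrics, and $P$ induces a flat isomorphism between them. In positive degrees define:
\begin{itemize}
\item $\overline T_{an}$ as the transgression form of $G^E(g/t,\mu)$, $0<t<\infty$;
\item $-\overline T_{comb}$ as $\tau_2$ plus the transgression form of $t^NG^V$, $1\le t<\infty$;
\item $-\overline T_{met}$ as the transgression form of the cone of $H^E\to H^V$, with the metric of $H^V$ multiplied by $\lambda^2$, $0<\lambda<\infty$.
\end{itemize}
The minus signs undo the shift in the grading of $V$. The first two integrals converge at $t=\infty$ by [BL, Theorems 2.13 and 3.21]. In degree $2k$, the form $\overline T_{an}$ is $-(2\pi i)^k$ times the reduced Bismut-Lott torsion form.

Apply Lemma 2.2 with $G_1=t^NG$ and let $t\to\infty$. The terms on $E$ and $V$ converge to $\overline T_{an}-\overline T_{comb}$, and $\tau_4(t^NG)\to0$. In $\tau_3(t^NG)$ substitute $\lambda=\varepsilon\sqrt t$. Let $D$ be the operator of the direct sum $E\oplus V$, let $X_1$ be the one-form part of $X$ on this direct sum, and let $P_0$ be the part of $P$ of form degree zero. For fixed $\lambda$, (T3) gives
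\[ X=\sqrt t\,D+\tfrac\lambda2(P_0^*-P_0)+X_1+O(t^{-1/2}). \]
The nonzero spectrum of $D$ is bounded away from zero, uniformly on $B$. By the Schur complement formula, the resolvent of $X$ converges in norm to that of the compression of the two middle terms to $\ker D$. By [BL, Propositions 2.6 and 3.14], this compression is the operator $X$ of the cone of $H^E\to H^V$. So the integrand converges, by (1.2).

It remains to dominate it. The supertrace is $O(\lambda)$ for $\lambda\le1$, uniformly in $t$. The cone of $\varepsilon P$ has a contraction of norm $O(1/\varepsilon)$. Hence (2.2) and Lemma 1.1(ii) bound the supertrace by $Ce^{-\lambda^2/C}$ for $1\le\lambda\le\sqrt t$. By dominated convergence, $\tau_3(t^NG)\to-\overline T_{met}$. Thus
\[ \cR\equiv\overline T_{an}-\overline T_{comb}-\overline T_{met} \]
in positive degrees, and Theorem 0.1 applies. \carre

\section*{Appendix A \ The local index formula}

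We prove Proposition 1.3 by Getzler rescaling. The points that need attention are the Hilbert module coefficients and the polynomial dependence on $\rho$.

Put $\hbar=\sqrt t/2$. For a vertical covector $\alpha$ let $c(\alpha)=\alpha\wedge-\,i_\alpha$ and $\hat c(\alpha)=\alpha\wedge+\,i_\alpha$. For $\alpha\in T^*M$ put ${\bf m}(\alpha)=\hbar\,c(\alpha^V)+\alpha^H\wedge$. Give $F$ the unitary connection $\nabla+\omega/2$, whose curvature is $-\omega^2/4$. Let $\mathbb B$ be the Bismut superconnection of $\Lambda T^*Z\otimes F$ with scaling parameter $\hbar^2$. Let $\nabla^\hbar$ be the connection along the fibers that occurs in its Lichnerowicz formula. By [BL, Proposition 3.9 and Theorem 3.11] and [BGV, 10.3],
\begin{align}
S_{t,0}&=\mathbb B-\tfrac\hbar2\,\hat c(\omega^V),\qquad X_{t,0}=-\hbar\sum_j\hat c(e^j)\nabla^\hbar_{e_j}+\tfrac12{\bf m}(\omega), \tag{A.1}\\
\mathbb B^2&=-\hbar^2\sum_j(\nabla^\hbar_{e_j})^2+\tfrac{\hbar^2}4{\rm scal}+{\bf m}(\hat R-\omega^2/4). \tag{A.2}
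\end{align}
Here $\hat R$ is the curvature $R^{TZ}$ acting through the operators $\hat c$. These are pointwise algebraic identities, valid for any fiber $W$.

Put $\zeta=\rho\,d^V\!\varphi/2$ and $\zeta'=\zeta-\hbar\,\omega^V/2$. Conjugation by the weight gives $S_{t,\rho}=\mathbb B+\hat c(\zeta')$. Summing over a frame $e_a$ of $TM$,
\[ -X_{t,\rho}^2=\mathbb B^2+\sum_a{\bf m}(e^a)\,\hat c(\nabla_{e_a}\zeta')+\hat c(\zeta')^2. \tag{A.3} \]

Fix $x\in M$. Use normal coordinates in the fiber through $x$, and trivialize by radial parallel transport for $\nabla^\hbar$. Replace the coordinate by $\hbar y$, and $c(e^j)$ by $\hbar^{-1}e^j\wedge-\,\hbar\,i_{e_j}$, leaving the $\hat c(e^j)$ unchanged. By [BGV, 10.4], the operators $\hbar\nabla^\hbar_{e_j}$ and ${\bf m}(\alpha)$ then extend smoothly to $\hbar=0$. Their limits are $\nabla^0_j=\partial_j-\frac14\sum_iR^{TZ}_{ij}y_i$ and $\alpha(x)\wedge$. So the coefficients of (A.3) and of $X_{t,0}$ become smooth up to $\hbar=0$ and polynomial in $\rho$. Their limits are
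\begin{align*}
L_0&=-\sum_j(\nabla^0_j)^2+\big(\hat R+\hat c(\nabla\zeta)+|\zeta|^2\big)-\omega^2/4,\\
X_0&=-\sum_j\hat c(e^j)\nabla^0_j+\omega/2,
\end{align*}
with all tensors evaluated at $x$.

\n {\it The error term.} The rescaled operator (A.3) equals $-\sum\partial_j^2+|\zeta(x)|^2$, plus a nilpotent term, plus $O(\hbar)$. Its Taylor coefficients in $\hbar$ are polynomial in $y$ and $\rho$. Let $q_s$ be the Euclidean heat kernel. The transport equations give a formal heat kernel
\[ q_s(y)\,e^{-s|\zeta(x)|^2}\sum_{i\ge0}\hbar^i\,\Phi_i(s,y), \]
where the $\Phi_i$ are polynomial in $y$, $s^{\pm1}$ and $\rho$. Their order of vanishing at $s=0$, counting $y$ as $s^{1/2}$, is nonnegative and tends to infinity with $i$. Solving these equations involves only products and integrals, so coefficients in ${\rm End}_\cA W$ make no difference.

Truncate the series at order $J$, cut off within the injectivity radius, and undo the rescaling. For large $J$ the result solves the heat equation on $0\le s\le1$ up to an error whose kernel, with a prescribed number of derivatives, is $O(\hbar^{J-C}(1+\rho)^{l_J})$. Here $C$ does not depend on $J$, and we use $e^{-s|\zeta|^2}\le1$. The same bound then holds for the trace norm of the error.

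By (1.1), the norm of $X_{t,0}\,e^{sX_{t,\rho}^2}$ is at most $s^{-1/2}$ times a fixed polynomial in $\hbar^{-1}$ and $\rho$. Take $J$ large and apply Duhamel's formula. It follows that $\Str[X_{t,0}e^{X_{t,\rho}^2}]$ is given by the term $i=0$, up to $O(\hbar(1+\rho)^l)$.

\n {\it The main term.} By Mehler's formula, the kernel of $e^{-L_0}$ at $(y,0)$ is even in $y$. At $y=0$, therefore, only the summand $\omega/2$ of $X_0$ contributes. The density is a constant, depending only on $n$, times the coefficient of $\hat c(e^1)\cdots\hat c(e^n)$ in
\[ \tr\Big[\frac\omega2\,e^{\omega^2/4}\Big]\wedge{\det}^{1/2}\Big(\frac{R^{TZ}/2}{\sinh(R^{TZ}/2)}\Big)\exp\big(-\hat R-\hat c(\nabla\zeta)-|\zeta|^2\big). \]
By the Mathai-Quillen formula [MQ, section 4], this coefficient in the product of the last two factors is a constant multiple of $\zeta^*U$. For odd $n$ one applies their formula after adding a trivial line.

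The overall constant is multiplicative under products. For $n=1$ the scalar density is
\[ (4\pi\hbar^2)^{-1/2}e^{-\zeta^2}\big(e^{\hbar\,\partial\zeta}-e^{-\hbar\,\partial\zeta}\big)\longrightarrow\pi^{-1/2}e^{-\zeta^2}\,\partial\zeta, \]
which is the density of $\zeta^*U$. So the constant is $1$, and the main term is $\int_Zh(F,\mu)\wedge\zeta^*U$. \carre

\section*{Bibliography}

\begin{description}
\item[{[BCFM]}] M. Braverman, A. Carey, M. Farber, V. Mathai: ``$L^2$ torsion without the determinant class condition and extended $L^2$ cohomology'', arXiv:math/0406222.
\item[{[BFK]}] D. Burghelea, L. Friedlander, T. Kappeler: ``Relative torsion'', arXiv:math/9909186.
\item[{[BFKM]}] D. Burghelea, L. Friedlander, T. Kappeler, P. McDonald: ``Analytic and Reidemeister torsion for representations in finite type Hilbert modules'', GAFA 6 (1996), 751--859.
\item[{[BG]}] J.-M. Bismut, S. Goette: ``Families torsion and Morse functions'', Ast\'erisque 275 (2001).
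\item[{[BGV]}] N. Berline, E. Getzler, M. Vergne: ``Heat kernels and Dirac operators'', Springer, 1992.
\item[{[BL]}] J.-M. Bismut, J. Lott: ``Flat vector bundles, direct images and higher real analytic torsion'', J. Amer. Math. Soc. 8 (1995), 291--363.
\item[{[BZ]}] J.-M. Bismut, W. Zhang: ``An extension of a theorem by Cheeger and M\"uller'', with an appendix by F. Laudenbach, Ast\'erisque 205 (1992).
\item[{[Ch]}] J. Cheeger: ``Analytic torsion and the heat equation'', Ann. of Math. 109 (1979), 259--322.
\item[{[CMM]}] A. Carey, V. Mathai, A. Mishchenko: ``On analytic torsion over $C^*$-algebras'', preprint, cited in [BFK].
\item[{[EM]}] Y. Eliashberg, N. Mishachev: ``The space of framed functions is contractible'', arXiv:1108.1000.
\item[{[G1]}] S. Goette: ``Morse theory and higher torsion invariants I'', arXiv:math/0111222.
\item[{[G2]}] S. Goette: ``Morse theory and higher torsion invariants II'', arXiv:math/0305287.
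\item[{[HS]}] B. Helffer, J. Sj\"ostrand: ``Puits multiples en m\'ecanique semi-classique IV'', Comm. PDE 10 (1985), 245--340.
\item[{[I1]}] K. Igusa: ``The space of framed functions'', Trans. Amer. Math. Soc. 301 (1987), 431--477.
\item[{[I2]}] K. Igusa: ``Higher Franz-Reidemeister torsion'', AMS/IP Studies in Advanced Mathematics 31, 2002.
\item[{[M]}] W. M\"uller: ``Analytic torsion and R-torsion of Riemannian manifolds'', Adv. Math. 28 (1978), 233--305.
\item[{[MQ]}] V. Mathai, D. Quillen: ``Superconnections, Thom classes, and equivariant differential forms'', Topology 25 (1986), 85--110.
\item[{[PY]}] M. Puchol, J. Yan: ``Generalized Morse functions, excision and higher torsions'', arXiv:2407.17100.
\item[{[PZZ]}] M. Puchol, Y. Zhang, J. Zhu: ``A comparison between the Bismut-Lott torsion and the Igusa-Klein torsion'', arXiv:2105.11985.
\item[{[S]}] G. Su: ``Families torsion and Morse functions for covering spaces'', arXiv:1801.08824.
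\item[{[W]}] B. Wa{\ss}ermann: ``An $L^2$-Cheeger M\"uller theorem on compact manifolds with boundary'', Ann. Math. Blaise Pascal 28 (2021), 71--116.
\item[{[Z]}] W. Zhang: ``An extended Cheeger-M\"uller theorem for covering spaces'', Topology 44 (2005), 1093--1131.
\end{description}

\end{document}
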